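\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\Var}{\mathrm{Var}}
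\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\dv}{div}

\title{$\chi$-Independence Characterises Calabi--Yau Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moduli spaces of one-dimensional sheaves on a Calabi--Yau threefold are expected to have invariants that do not depend on the Euler characteristic of the sheaves. We prove a converse. If the Hodge--Deligne polynomials of the Hilbert--Chow fibres of a smooth projective variety of dimension at least two are $\chi$-independent, then the variety is a threefold with numerically trivial canonical class or a surface with nef anticanonical class. On these varieties $\chi$-independence holds at every primitive cycle, so the list cannot be shortened. We also show that all fine compactified Jacobians of a reduced space curve have the same class in the Grothendieck ring of varieties.
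\end{abstract}

\maketitle

\section{Introduction}

A moduli space of one-dimensional sheaves depends on a curve class and on an Euler characteristic, while Gopakumar--Vafa invariants see only the curve class. Toda's $\chi$-independence conjecture \cite{Toda} reconciles the two for the invariants defined by Maulik--Toda \cite{MT}. It has been established for local curves \cite{KK}, for warped local curves \cite{Pav}, and for symplectic surfaces \cite{DHKSV}, and there are parallel theorems for del Pezzo surfaces \cite{MS,Yuan}. Each of these results concerns a Calabi--Yau threefold or a surface inside one. The Calabi--Yau condition is needed to define the BPS sheaf, but it is not clear from the proofs whether it is needed for the phenomenon itself. In this paper we determine the smooth projective varieties on which $\chi$-independence can hold.

We first formulate the question for an arbitrary variety. Let $X$ be a smooth projective variety over $\C$ with an ample divisor $H$, and let
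\[
  \gamma=\sum_i r_iC_i, \qquad r_i>0,
\]
be an effective one-cycle. Set $\deg\gamma\coloneqq H\cdot\gamma$ and $\dv(\gamma)\coloneqq\gcd_i(r_i)$. We call $\gamma$ \emph{primitive} if $\dv(\gamma)=1$. For $m$ coprime to $\deg\gamma$, the stable one-dimensional sheaves of class $\beta=[\gamma]$ and Euler characteristic $m$ have a fine moduli space $M_X(\beta,m)$ with a Hilbert--Chow morphism
\[
  \HC\colon M_X(\beta,m)_{\mathrm{red}}\to\Chow_\beta(X).
\]
Write $M_X(\gamma,m)\coloneqq\HC^{-1}(\gamma)$. We say that $X$ is \emph{$\chi$-independent at $\gamma$} if the Hodge--Deligne polynomial
\[
  E(M_X(\gamma,m))\in\Z[u,v]
\]
is the same for all $m$ coprime to $\deg\gamma$. This is a weak requirement. It holds whenever the complex of mixed Hodge modules $\HC_*\Q$ is independent of $m$, as in the theorem of Maulik--Shen \cite{MS}. Our main theorem is a classification.

\begin{introthm}[= Corollary \ref{cor:classification}]\label{thm:A}
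Let $X$ be a smooth projective variety of dimension $n\geq2$, with any polarisation. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is $\chi$-independent at every primitive cycle.
\item Either $n=2$ and $-K_X$ is nef, or $n=3$ and $K_X$ is numerically trivial.
\end{enumerate}
If \textup{(ii)} does not hold, then $\chi$-independence fails at a cycle $2C+\ell_1+\ell_2+\ell_3$, where $C$ is an integral curve and the $\ell_i$ are smooth curves.
\end{introthm}

In particular, $\chi$-independence fails on every surface of general type, on every Fano threefold, and on every variety of dimension at least four, Calabi--Yau or not. On $\PP^3$ it fails in degree five, the first degree in which twisting and duality do not identify the moduli spaces. If $C$ is a line and $\ell_1,\ell_2,\ell_3$ are disjoint lines meeting it, then Example \ref{ex:P3} gives
\[
  [M_{\PP^3}(\gamma,1)]-[M_{\PP^3}(\gamma,2)]=\LL^4, \qquad \gamma=2C+\ell_1+\ell_2+\ell_3,
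\]
where $\LL$ is the class of the affine line.

The implication (ii)$\Rightarrow$(i) follows from a local statement on arbitrary threefolds, in which the canonical class matters only along multiple components.

\begin{introthm}[= Theorem \ref{thm:local}]\label{thm:B}
Let $X$ be a smooth projective threefold, and let $\gamma=\sum_i r_iC_i$ satisfy $K_X\cdot C_i=0$ whenever $r_i\geq2$. Then the class of $M_X(\gamma,m)$ in the localised Grothendieck ring $\KK$ of \eqref{eq:K} depends only on $\pm m$ modulo $\dv(\gamma)$. In particular, $X$ is $\chi$-independent at $\gamma$ if $\dv(\gamma)\in\{1,2,3,4,6\}$.
\end{introthm}

For reduced cycles the hypothesis is empty, and no localisation is needed.

\begin{introthm}[= Corollary \ref{cor:space}]\label{thm:C}
Let $\Gamma$ be a connected reduced projective curve of embedding dimension at most three at every point. The fine compactified Jacobians of $\Gamma$, for all degrees and all general polarisations, have the same class in $K_0(\Var)$. This is false in embedding dimension four.
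\end{introthm}

We do not prove Toda's conjecture itself. Our invariants are motivic classes of the fibres, without vanishing cycles. Moreover, Theorem \ref{thm:B} does not compare all values of $m$ when $\dv(\gamma)=5$ or $\dv(\gamma)\geq7$. The necessity of condition (ii) is unaffected by this restriction.

The proof of necessity runs as follows. The notion of stability for sheaves with cycle $\gamma=2C+\ell_1+\ell_2+\ell_3$ can be varied in a three-dimensional real torus, which is divided into chambers. We study the wall on which a sheaf splits into stable pieces $F_1$ and $F_2$ with cycles
\[
  \gamma_1=C+\ell_1, \qquad \gamma_2=C+\ell_2+\ell_3.
\]
The two pieces share the curve $C$ and carry different numbers of the curves $\ell_i$. Outside the cases in (ii), this makes $\Ext^1(F_1,F_2)$ and $\Ext^1(F_2,F_1)$ behave differently for a suitable $C$.

The dimensions of these groups jump along Brill--Noether loci that we do not control. We therefore isolate one extremal term of the wall-crossing formula: the lowest power of $uv$ if $n\geq3$, and the top-degree term if $n=2$.

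It remains to realise both sides of the wall using the fixed polarisation $H$. We choose the $\ell_i$ with degrees of sizes $N$, $N^2$, $N^3$. An estimate for Ramanujan sums then shows that the stability conditions given by the Euler characteristics coprime to $\deg\gamma$ equidistribute in the torus as $N\to\infty$.

\subsection*{Relation to Other Work}

This paper was prompted by Pavlakovi\'c's theorem for warped local curves \cite{Pav}, which builds on \cite{KK,MS}. Cohomological $\chi$-independence for $\PP^2$ was conjectured by Bousseau \cite{Bou}. For Higgs bundles of coprime rank and degree, independence of the Betti numbers is due to Groechenig--Wyss--Ziegler and Mellit \cite{GWZ,Mel}.

In the negative direction, Harder--Narasimhan found that the Betti numbers of moduli of stable bundles on a curve of genus at least two can depend on the degree \cite{HN}. This is the one-dimensional counterpart of Theorem \ref{thm:A}. Lim--Moreira--Pi showed that cohomology rings depend on the Euler characteristic already on $\PP^2$ \cite{LMP}. We know of no earlier classification of the varieties on which additive invariants are $\chi$-independent.

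The strategy for Theorem \ref{thm:B} is not new. Toda proved that his invariants of Calabi--Yau threefolds are independent of the stability condition, and used this to treat primitive cycles \cite{Toda}. The use of Serre duality and of commutators in the Hall algebra goes back to Joyce and Joyce--Song \cite{Joy08,JS}. We add the observation that, for motivic classes, it suffices for $K_X$ to have degree zero on the multiple components. For curves with planar singularities, the cohomological analogue of Theorem \ref{thm:C} is due to Migliorini--Shende--Viviani \cite{MSV}.

\subsection*{Plan of the Paper}

Section \ref{sec:prelim} introduces stability parameters and the wall-crossing formulae. Section \ref{sec:indep} proves Theorems \ref{thm:B} and \ref{thm:C}. Section \ref{sec:dep} constructs the cycles at which $\chi$-independence fails and completes the proof of Theorem \ref{thm:A}.

\subsection*{Notation and Conventions}

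We work over $\C$. Smooth varieties and smooth curves are connected. Moduli spaces and stacks carry their reduced structure. All $\Ext$ groups and sheaves are taken on the ambient smooth variety, and $\hom$ and $\ext^i$ denote dimensions. We set $\PP^{-1}\coloneqq\varnothing$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Motivic Classes}

Let $K_0(\Var)$ be the Grothendieck ring of varieties. An algebraic space of finite type has a class in this ring, and a bijective morphism preserves classes. An Artin stack of finite type with affine stabilisers has a class in
\begin{equation}\label{eq:K}
  \KK\coloneqq K_0(\Var)\bigl[\LL^{-1},(\LL^k-1)^{-1}:k\geq1\bigr]\otimes\Q;
\end{equation}
see \cite{Bri}. For an integer-valued constructible function $e$ on $Y$ and a sequence of classes $f(k)$, write
\[
  \int_Yf(e)\coloneqq\sum_k[e^{-1}(k)]\,f(k).
\]

The Hodge--Deligne polynomial is a ring homomorphism $E\colon K_0(\Var)\to\Z[u,v]$ with $E(\LL)=uv$. It extends to $\KK\to\Q(u,v)$. If $\dim Y\leq w$, then $E(Y)$ has degree at most $w$ in each variable, and the coefficient of $(uv)^w$ is the number of $w$-dimensional irreducible components of $Y$.

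\begin{lemma}\label{lem:abelian}
Let $U$ be a non-empty open subset of an abelian variety $B$. Then $E(U)$ is not divisible by $uv$.
\end{lemma}

\begin{proof}
Let $b=\dim B$. The monomial $u^b$ has coefficient $(-1)^b$ in $E(B)=(1-u)^b(1-v)^b$. It does not occur in $E(B\setminus U)$, because $\dim(B\setminus U)<b$.
\end{proof}

\subsection{Stability Parameters}

Fix a smooth projective variety $X$ and a cycle $\gamma=\sum_{i\in I}r_iC_i$ with support $|\gamma|$. A sheaf $F$ supported set-theoretically on $|\gamma|$ has a cycle $\cyc(F)\in\Z_{\geq0}^I$. We order cycles componentwise. For $\theta\in\R^I$, set
\[
  \theta(\alpha)\coloneqq\sum_i\alpha_i\theta_i, \qquad \theta(F)\coloneqq\theta(\cyc(F)).
\]

\begin{definition}
A pure one-dimensional sheaf $F$ supported on $|\gamma|$ is \emph{$\theta$-semistable} if $\chi(F)=\theta(F)$ and $\chi(F')\leq\theta(F')$ for all subsheaves $0\neq F'\subsetneq F$. It is \emph{$\theta$-stable} if these inequalities are strict. The parameter $\theta$ is \emph{generic for $\gamma$} if $\theta(\gamma)\in\Z$ and $\theta(\alpha)\notin\Z$ for all $0<\alpha<\gamma$.
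\end{definition}

Together with $0$, the $\theta$-semistable sheaves form an abelian category $\cA(\theta)$ of finite length, whose simple objects are the stable sheaves. Those with a given cycle have bounded maximal $H$-slope. They therefore form a bounded family \cite[Theorem 3.3.7]{HL} and are parametrised by a stack of finite type. Let $M_\gamma^\theta$ be the algebraic space of $\theta$-stable sheaves with cycle $\gamma$.

For generic $\theta$, the space $M_\gamma^\theta$ depends only on the integers $\lfloor\theta(\alpha)\rfloor$ with $\alpha\leq\gamma$. Thus, it is constant on the \emph{chambers} cut out of a hyperplane $\{\theta(\gamma)=m\}$ by the \emph{walls} $\theta(\alpha)\in\Z$. If $m$ is coprime to $\deg\gamma$, the parameter
\begin{equation}\label{eq:thetam}
  \theta^{(m)}_i\coloneqq\frac{m\,(H\cdot C_i)}{\deg\gamma}
\end{equation}
is generic, and $M_\gamma^{\theta^{(m)}}=M_X(\gamma,m)$.

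Let $Z\subset X$ be defined by the $(\max_ir_i)$-th power of the ideal of $|\gamma|$. Every pure sheaf with cycle at most $\gamma$ is an $\OO_Z$-module. Choose a general point $x_i\in C_i$ and a function near $x_i$ that restricts to a uniformiser on $C_i$. It defines a Cartier divisor of $Z$ supported at $x_i$. The associated line bundle $L_i$ on $Z$ has degree one on $C_i$ and is trivial away from $x_i$.

\begin{lemma}\label{lem:twist}
Let $\theta$ be generic for $\gamma$. Then $M_\gamma^\theta\cong M_\gamma^{\theta+k}$ for all $k\in\Z^I$. Moreover, $M_\gamma^\theta$ carries a universal sheaf, so the corresponding stack has class $[M_\gamma^\theta]/(\LL-1)$.
\end{lemma}

\begin{proof}
We have $\chi(F\otimes L_i)=\chi(F)+\cyc(F)_i$, so tensoring with $\bigotimes_iL_i^{k_i}$ gives the isomorphism. The determinants of cohomology of $F$ and $F\otimes L_i$ are line bundles on the stack, on which scalars act with weights $\theta(\gamma)$ and $\theta(\gamma)+r_i$. A common factor $p>1$ of these weights would give $\theta(\gamma/p)\in\Z$, contrary to genericity. Hence, there is a line bundle of weight one, and it trivialises the $\mathbb{G}_m$-gerbe over $M_\gamma^\theta$.
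\end{proof}

We also use the duality isomorphism
\begin{equation}\label{eq:dual}
  M_X(\gamma,m)\cong M_X(\gamma,-m), \qquad F\mapsto\sExt^{\dim X-1}(F,\omega_X);
\end{equation}
see \cite{Mai}.

\subsection{Wall-Crossing}

\begin{lemma}\label{lem:perturb}
Let $\theta^0(\gamma)\in\Z$. Let $\lambda\in\R^I$ be sufficiently small, with $\lambda(\gamma)=0$ and $\theta^0+\lambda$ generic. A sheaf $F$ with cycle $\gamma$ is $(\theta^0+\lambda)$-stable if and only if $F\in\cA(\theta^0)$ and $\lambda(F')>0$ for every subobject $0\neq F'\subsetneq F$ in $\cA(\theta^0)$.
\end{lemma}

\begin{proof}
There are finitely many cycles $\alpha\leq\gamma$. So for small $\lambda$, an integer $k$ satisfies $k<\theta^0(\alpha)+\lambda(\alpha)$ if and only if either $k<\theta^0(\alpha)$, or $k=\theta^0(\alpha)$ and $\lambda(\alpha)>0$. Apply this to $k=\chi(F')$ and $\alpha=\cyc(F')$.
\end{proof}

\begin{lemma}\label{lem:wall}
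Let $\gamma=\gamma_1+\gamma_2$, with $\gamma_1$ and $\gamma_2$ not proportional. Suppose that the cycles $0\leq\alpha\leq\gamma$ with $\theta^0(\alpha)\in\Z$ are exactly $0,\gamma_1,\gamma_2,\gamma$. Let $\theta^\pm\coloneqq\theta^0\pm\lambda$, where $\lambda$ is small, $\lambda(\gamma)=0$, and $\lambda(\gamma_1)>0$. Set $M_i\coloneqq M_{\gamma_i}^{\theta^0}$, and define functions on $M_1\times M_2$ by
\[
  e_{12}\coloneqq\ext^1(F_1,F_2), \qquad e_{21}\coloneqq\ext^1(F_2,F_1).
\]
Then, in $K_0(\Var)$,
\begin{equation}\label{eq:wall}
  [M_\gamma^{\theta^+}]-[M_\gamma^{\theta^-}]=\int_{M_1\times M_2}\bigl([\PP^{e_{21}-1}]-[\PP^{e_{12}-1}]\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Both spaces contain $M_\gamma^{\theta^0}$. By Lemma \ref{lem:perturb}, every other point of $M_\gamma^{\theta^+}$ is a non-split extension
\[
  0\to F_1\to F\to F_2\to0, \qquad F_i\in M_i.
\]
Conversely, $F_1$ is the only non-zero proper subobject of such an extension in $\cA(\theta^0)$. So $F$ is $\theta^+$-stable, and it determines $F_1$, $F_2$, and the extension class up to a scalar.

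The parameter $\theta^0$ is generic for each $\gamma_i$, so the $M_i$ carry universal sheaves. After stratifying $M_1\times M_2$, the spaces $\PP\Ext^1(F_2,F_1)$ form Zariski locally trivial bundles. Their union maps bijectively onto $M_\gamma^{\theta^+}\setminus M_\gamma^{\theta^0}$. The same holds for $\theta^-$ with the indices exchanged.
\end{proof}

For arbitrary walls we use the motivic Hall algebra of coherent sheaves on $X$ with rational coefficients \cite{Joy07,Bri}. It is spanned by classes $a=[\mathcal Y_a\to\mathfrak{Coh}(X)]$ of stacks of finite type with affine stabilisers. The product $a*b$ is the stack of extensions with subsheaf from $a$ and quotient from $b$. The map $\mathcal I(a)\coloneqq[\mathcal Y_a]\in\KK$ is linear. Set
\[
  \langle F,G\rangle\coloneqq\hom(F,G)-\ext^1(F,G).
\]
The extensions of $G$ by $F$ form the stack $[\Ext^1(G,F)/\Hom(G,F)]$. Stratifying by the dimensions of these spaces gives
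\begin{equation}\label{eq:product}
  \mathcal I(a*b)=\int_{(F,G)\in\mathcal Y_a\times\mathcal Y_b}\LL^{-\langle G,F\rangle};
\end{equation}
see \cite[Section 5]{Joy07} or \cite[Section 6]{Bri}.

Finally, for sheaves of dimension at most one, the local-to-global spectral sequence gives
\begin{equation}\label{eq:localglobal}
  \ext^1(F,G)=h^1(\sHom(F,G))+h^0(\sExt^1(F,G)).
\end{equation}

\section{$\chi$-Independence}\label{sec:indep}

\subsection{Threefolds}

In this subsection $X$ is a smooth projective threefold, and $\gamma=\sum_ir_iC_i$ satisfies $K_X\cdot C_i=0$ whenever $r_i\geq2$. The line bundle
\[
  P\coloneqq\omega_X|_Z\otimes\bigotimes_{r_i=1}L_i^{-K_X\cdot C_i}
\]
has degree zero on every component of $Z$. Tensoring with $P$ therefore preserves cycles and Euler characteristics.

\begin{lemma}\label{lem:symmetry}
Let $F$ and $G$ be pure one-dimensional sheaves with $\cyc(F)+\cyc(G)\leq\gamma$. Then
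\[
  \langle G,F\rangle=\langle F,G\otimes P\rangle.
\]
If $\supp F\cap\supp G$ is finite, then $\ext^1(G,F)=\ext^1(F,G)$.
\end{lemma}

\begin{proof}
Both Chern characters start in codimension two, so $\chi(G,F)=0$ by Riemann--Roch. By Serre duality, this says
\[
  \langle G,F\rangle=\langle F,G\otimes\omega_X\rangle.
\]
By \eqref{eq:localglobal}, the right-hand side depends only on the sheaves $\sHom(F,G\otimes\omega_X)$ and $\sExt^1(F,G\otimes\omega_X)$. They are supported on $\supp F\cap\supp G$. This closed set contains no point $x_i$ with $r_i=1$, and $\omega_X|_Z\cong P$ away from these points. This proves the first claim. If the intersection is finite, then $\omega_X$ is trivial near it, and both $\Hom$ groups vanish by purity.
\end{proof}

\begin{proposition}\label{prop:invariance}
For generic $\theta$, the class $[M_\gamma^\theta]\in\KK$ depends only on $\theta(\gamma)$.
\end{proposition}

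\begin{proof}
Consider a hyperplane $\{\theta(\gamma)=m\}$ containing a generic point. It is connected, and its generic points are dense. So it suffices to fix any $\theta^0$ in it and to show that $[M_\gamma^\theta]$ is the same for all generic $\theta=\theta^0+\lambda$ near $\theta^0$.

Define a slope function on $\cA(\theta^0)$ by $\nu(\alpha)\coloneqq-\lambda(\alpha)/\sum_i\alpha_i$. For $0<\alpha\leq\gamma$, let $\delta_\alpha$ be the class in the Hall algebra of the stack of objects of $\cA(\theta^0)$ with cycle $\alpha$. Let $\delta_\alpha^\nu$ be the class of its $\nu$-semistable part. We work in the subalgebra generated by these classes, which is graded by cycles, and discard all degrees $\alpha\not\leq\gamma$. Existence and uniqueness of Harder--Narasimhan filtrations give
\begin{equation}\label{eq:HN}
  1+\sum_\alpha\delta_\alpha=\prod_{s}\Bigl(1+\sum_{\nu(\alpha)=s}\delta^\nu_\alpha\Bigr),
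\end{equation}
with the factors in order of decreasing $s$.

If $0<\alpha<\gamma$ is the cycle of an object of $\cA(\theta^0)$, then $\theta^0(\alpha)\in\Z$, so $\lambda(\alpha)\neq0$ by genericity. Hence, the factor with $s=0$ is $1+\delta_\gamma^\nu$. By Lemma \ref{lem:perturb}, $\delta_\gamma^\nu$ is the class of the stack of $\theta$-stable sheaves with cycle $\gamma$. The logarithms of the other factors have no component of degree $\gamma$. The Baker--Campbell--Hausdorff formula applied to \eqref{eq:HN} now shows that
\begin{equation}\label{eq:log}
  \log\Bigl(1+\sum_\alpha\delta_\alpha\Bigr)_\gamma-\delta_\gamma^\nu
\end{equation}
is a linear combination of commutators $a*b-b*a$. Here $a$ and $b$ are products of classes $\delta_\alpha^\nu$, and their degrees add up to $\gamma$.

The stack $\mathcal Y_b$ parametrises pure sheaves with a filtration whose graded pieces are $\nu$-semistable objects of prescribed cycles. These sheaves are $\OO_Z$-modules, and tensoring with $P$ is an automorphism of the reduced stack. By \eqref{eq:product} and Lemma \ref{lem:symmetry},
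\[
  \mathcal I(a*b)=\int_{\mathcal Y_a\times\mathcal Y_b}\LL^{-\langle F,G\otimes P\rangle}
  =\int_{\mathcal Y_a\times\mathcal Y_b}\LL^{-\langle F,G\rangle}=\mathcal I(b*a).
\]
Thus, $\mathcal I$ annihilates \eqref{eq:log}. By Lemma \ref{lem:twist},
\[
  [M_\gamma^\theta]=(\LL-1)\,\mathcal I\Bigl(\log\Bigl(1+\sum_\alpha\delta_\alpha\Bigr)_\gamma\Bigr).
\]
The right-hand side does not involve $\lambda$.
\end{proof}

\begin{theorem}[= Theorem \ref{thm:B}]\label{thm:local}
In the setting above, the class $[M_X(\gamma,m)]\in\KK$, for $m$ coprime to $\deg\gamma$, depends only on $\pm m$ modulo $\dv(\gamma)$. It is independent of $m$ if $\dv(\gamma)\in\{1,2,3,4,6\}$.
\end{theorem}

\begin{proof}
Translating $\theta$ by $\Z^I$ changes $\theta(\gamma)$ by an arbitrary multiple of $\dv(\gamma)$. So the first claim follows from Lemma \ref{lem:twist}, Proposition \ref{prop:invariance}, and \eqref{eq:dual}. The integer $m$ is a unit modulo $\dv(\gamma)$, and for the listed values the only units are $\pm1$.
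\end{proof}

\subsection{Surfaces and Space Curves}

\begin{corollary}\label{cor:surface}
Let $S$ be a smooth projective surface with $-K_S$ nef, and let $\gamma$ be a primitive cycle on $S$. Then $[M_\gamma^\theta]\in\KK$ is the same for all generic $\theta$.
\end{corollary}

\begin{proof}
Embed $S$ as the zero section of $\pi\colon\tot_S(\omega_S)\to S$, and let $X$ be a smooth projective compactification of this total space. Then $\omega_X$ is trivial near $S$. By Lemma \ref{lem:twist} and Proposition \ref{prop:invariance}, it suffices to show that a $\theta$-stable sheaf $F$ on $X$ with cycle $\gamma$ is an $\OO_S$-module.

Multiplication by the tautological section gives a map $\varphi\colon F\to F\otimes\pi^*\omega_S$. It is nilpotent, so it is not injective. Suppose that its image $G$ is non-zero. As $G$ is a proper quotient of $F$, we have $\chi(G)>\theta(G)$. As $G\otimes\pi^*\omega_S^{-1}$ is a subsheaf of $F$, we also have
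\[
  \chi(G)\leq\theta(G)+K_S\cdot\cyc(G)\leq\theta(G).
\]
This is a contradiction, so $\varphi=0$.
\end{proof}

If $\Gamma$ is a reduced curve, then the pure sheaves with cycle $\Gamma$ are its torsion-free sheaves of rank one. The spaces $M_\Gamma^\theta$ for generic $\theta$ are the fine compactified Jacobians attached to general polarisations \cite{Est,MRV}.

\begin{corollary}[= Theorem \ref{thm:C}]\label{cor:space}
Let $\Gamma$ be a connected reduced projective curve of embedding dimension at most three at every point. Then $[M_\Gamma^\theta]\in K_0(\Var)$ is the same for all generic $\theta$. This fails for four concurrent lines spanning $\PP^4$.
\end{corollary}

\begin{proof}
In any projective embedding, the secant lines and the embedded tangent spaces of $\Gamma$ sweep out a set of dimension at most three. So general projections embed $\Gamma$ in $\PP^3$.

By Lemma \ref{lem:twist}, we may fix $\theta(\Gamma)$. Join two generic parameters by a path that meets the walls only at general points. At a general point of a wall $\theta(\alpha)=k$, the cycles on which $\theta$ is integral lie in the span of $\alpha$ and $\Gamma$. Since $\Gamma$ is reduced, those between $0$ and $\Gamma$ are $0$, $\alpha$, $\Gamma-\alpha$, and $\Gamma$. Hence, Lemma \ref{lem:wall} applies, and $e_{12}=e_{21}$ by Lemma \ref{lem:symmetry}.

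Now let $\Gamma$ consist of four lines $\ell_i$ through a point $x$, spanning $\PP^4$. Identify $\bigoplus_i\OO_{\ell_i}|_x$ with $\C^4$. For a subspace $V\subset\C^4$ surjecting onto each coordinate, and integers $a_i$, set
\[
  F\coloneqq\ker\Bigl(\bigoplus_i\OO_{\ell_i}(a_i)\to\C^4/V\Bigr).
\]
Every torsion-free sheaf of rank one has this form, and it determines $V$ up to the coordinate torus. For $\theta\in(0,1)^4$, stability means that all $a_i$ vanish, $\dim V=\theta(\Gamma)$, and $\dim(V\cap\C^T)<\sum_{i\in T}\theta_i$ for all non-empty proper subsets $T$. If $\theta(\Gamma)=1$, the moduli space is a point. If $\theta(\Gamma)=2$, a general plane $V$ is stable, and the moduli space has dimension $4-3=1$.
\end{proof}

\section{$\chi$-Dependence}\label{sec:dep}

\subsection{Test Cycles}

A \emph{test cycle} is a cycle
\[
  \gamma=2C+\ell_1+\ell_2+\ell_3
\]
with four distinct integral components. We index $C$ by $0$ and $\ell_i$ by $i$, and set $\gamma_1\coloneqq C+\ell_1$ and $\gamma_2\coloneqq C+\ell_2+\ell_3$.

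Fix real numbers $\xi,\eta>0$ with $\xi+\eta<1$ such that $1,\xi,\eta$ are linearly independent over $\Q$. Let
\begin{equation}\label{eq:theta0}
  \theta^0\coloneqq(\xi,\,-\xi,\,\eta,\,-\xi-\eta).
\end{equation}
Then $\theta^0(\alpha)=(\alpha_0-\alpha_1-\alpha_3)\xi+(\alpha_2-\alpha_3)\eta$. For $0\leq\alpha\leq\gamma$, this is an integer exactly when $\alpha\in\{0,\gamma_1,\gamma_2,\gamma\}$, and then it is zero. So Lemma \ref{lem:wall} applies, and we keep its notation $\theta^\pm$, $M_i$, $e_{12}$, $e_{21}$. The walls and chambers in $\R^4$ depend only on the multiplicities, so we may use the same $\theta^\pm$ for all test cycles.

We call a test cycle \emph{asymmetric} if $E(M_\gamma^{\theta^+})\neq E(M_\gamma^{\theta^-})$.

\begin{proposition}\label{prop:equidistribution}
Let $h$ and $c$ be positive integers. Suppose that for every sufficiently large integer $N$ there is an asymmetric test cycle on $X$ with
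\[
  H\cdot C=h, \qquad H\cdot\ell_i=cN^i \quad (i=1,2,3).
\]
Then $X$ is not $\chi$-independent at this cycle when $N$ is sufficiently large.
\end{proposition}

\begin{proof}
Let $d\coloneqq\deg\gamma=2h+c(N+N^2+N^3)$. The first three coordinates of the parameter \eqref{eq:thetam} give points
\[
  t_m\coloneqq\frac md\,(h,cN,cN^2)\in(\R/\Z)^3, \qquad m\in(\Z/d)^\times.
\]
We claim that they equidistribute as $N\to\infty$. Fix $0\neq k\in\Z^3$ and set $w\coloneqq k_0h+k_1cN+k_2cN^2$. For large $N$, we have $w\neq0$ and $w=O(N^2)$. Hence,
\[
  d'\coloneqq d/\gcd(d,w)\geq d/|w|\longrightarrow\infty.
\]
The evaluation of Ramanujan sums \cite[Theorem 272]{HW} gives
\[
  \frac1{\phi(d)}\sum_{m\in(\Z/d)^\times}e^{2\pi i\,k\cdot t_m}=\frac{\mu(d')}{\phi(d')}\longrightarrow0,
\]
where $\mu$ and $\phi$ are the M\"obius and Euler functions. Weyl's criterion proves the claim.

The first three coordinates identify the hyperplane $\{\theta(\gamma)=0\}$ with $\R^3$. So the chambers of $\theta^\pm$ have non-empty open images $U^\pm\subset(\R/\Z)^3$, which do not depend on $N$. For large $N$, there are integers $m^\pm$ coprime to $d$ with $t_{m^\pm}\in U^\pm$. Since $\ell_3$ has multiplicity one, the condition $\theta(\gamma)\in\Z$ determines $\theta_3$ modulo $\Z$ from the other coordinates. Thus, a $\Z^4$-translate of $\theta^{(m^\pm)}$ lies in the chamber of $\theta^\pm$. By Lemma \ref{lem:twist}, $M_X(\gamma,m^\pm)\cong M_\gamma^{\theta^\pm}$.
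\end{proof}

For a pure sheaf $F$ with cycle $\gamma_1$ or $\gamma_2$, let $S(F)$ be its largest subsheaf supported on $C$, and let $Q(F)$ be $F|_C$ modulo torsion. If $F$ is $\theta^0$-stable, then $\chi(S(F))<\xi<\chi(Q(F))$. That is,
\begin{equation}\label{eq:SQ}
  \chi(S(F))\leq0, \qquad \chi(Q(F))\geq1.
\end{equation}
Since $C$ is the only common component of $\gamma_1$ and $\gamma_2$, purity gives
\begin{equation}\label{eq:hom}
  \sHom(F_1,F_2)=\sHom(Q(F_1),S(F_2)), \qquad F_i\in M_i,
\end{equation}
and likewise with the indices exchanged.

\subsection{Varieties of Dimension at Least Three}\label{sec:higher}

Let $n=\dim X\geq3$. In this subsection, $C$ is a smooth curve of genus $g$ with normal bundle $N_C$. The $\ell_i$ are pairwise disjoint smooth curves. Each meets $C$ in a single point $p_i$, where the two tangent lines are distinct.

\begin{lemma}\label{lem:pieces}
The points of $M_i$ are the line bundles of one fixed multidegree on the nodal curve $|\gamma_i|$. They satisfy $\chi(Q(F_1))=\chi(Q(F_2))=1$.
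\end{lemma}

\begin{proof}
Every node is separating, so a sheaf that is not locally free at a node is decomposable. Hence, stable sheaves are line bundles. For a line bundle, the largest subsheaf on $\ell_j$ has colength one in the restriction to $\ell_j$. Stability therefore forces its Euler characteristic to be $\lfloor\theta_j^0\rfloor$, which is $-1,0,-1$ for $j=1,2,3$. Together with $\chi(F_i)=0$, this fixes the multidegree and gives $\chi(Q(F_i))=1$.

It remains to check that these line bundles are stable. For $F_1$, the largest subsheaf on $C$ has Euler characteristic $0<\xi$. For $F_2$, the largest subsheaves on $C$, $C+\ell_2$, $C+\ell_3$, $\ell_2+\ell_3$ have Euler characteristics $-1,0,-1,-1$. The corresponding values of $\theta^0$ are $\xi,\xi+\eta,-\eta,-\xi$, which are larger.
\end{proof}

Thus, $M_1\times M_2$ is parametrised by a product $B$ of Picard varieties of smooth curves, which is isomorphic to an abelian variety. The morphism
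\[
  B\to\Pic^0(C), \qquad (F_1,F_2)\mapsto J\coloneqq Q(F_2)\otimes Q(F_1)^{-1},
\]
is surjective. Set $\cE_{12}\coloneqq\sExt^1(F_1,F_2)$ and $\cE_{21}\coloneqq\sExt^1(F_2,F_1)$.

\begin{lemma}\label{lem:ext}
The sheaves $\cE_{12}$ and $\cE_{21}$ are vector bundles on $C$, and
\begin{align*}
  N_C\otimes J(-p_2-p_3)&\subset\cE_{12}\subset N_C\otimes J(p_1),\\
  N_C\otimes J^{-1}(-p_1)&\subset\cE_{21}\subset N_C\otimes J^{-1}(p_2+p_3).
\end{align*}
If $n=3$, then $\chi(\cE_{12})=\chi(N_C)-1$ and $\chi(\cE_{21})=\chi(N_C)+1$. For all $n\geq3$,
\begin{equation}\label{eq:e}
  e_{12}=g+1+h^0(\cE_{12}), \qquad e_{21}=g+h^0(\cE_{21}).
\end{equation}
\end{lemma}

\begin{proof}
Write $Q_i\coloneqq Q(F_i)$. The quotient maps induce morphisms of sheaves supported on $C$,
\[
  \cE_{12}\xrightarrow{\ a\ }\sExt^1(F_1,Q_2)\xleftarrow{\ b\ }\sExt^1(Q_1,Q_2)=N_C\otimes J.
\]
The map $a$ is an isomorphism away from $p_2$ and $p_3$, and $b$ is an isomorphism away from $p_1$. At $p_j$, choose formal coordinates $x,y,z_1,\ldots,z_{n-2}$ with $C=\{y=z=0\}$ and $\ell_j=\{x=z=0\}$.

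At $p_1$, we have $F_1\cong\OO/(xy,z)$ and $Q_2\cong\C[[x]]$. The map $b$ is the restriction
\[
  \Hom\bigl((y,z),\C[[x]]\bigr)\to\Hom\bigl((xy,z),\C[[x]]\bigr).
\]
Both modules are free of rank $n-1$ over $\C[[x]]$, and $b$ has matrix $\operatorname{diag}(x,1,\ldots,1)$.

At $p_2$ and $p_3$, we have $F_1\cong\OO/(y,z)$ and $F_2\cong R\coloneqq\C[[x,y]]/(xy)$. Since the $z_j$ act by zero on $R$, the Koszul resolution of $F_1$ gives
\[
  \Ext^1(F_1,R)=R/yR\oplus\ker(y\colon R\to R)^{\oplus(n-2)}=\C[[x]]\oplus(x\C[[x]])^{\oplus(n-2)}.
\]
The map $a$ is the inclusion of this module into $\C[[x]]^{\oplus(n-1)}$.

This proves the inclusions for $\cE_{12}$ and shows that $\deg\cE_{12}=\deg N_C+1-2(n-2)$. Exchanging the two sheaves gives the inclusions for $\cE_{21}$ and $\deg\cE_{21}=\deg N_C+2-(n-2)$.

By \eqref{eq:hom}, $\sHom(F_1,F_2)=J(-p_2-p_3)$ and $\sHom(F_2,F_1)=J^{-1}(-p_1)$. These line bundles have degrees $-2$ and $-1$, so $h^1$ equals $g+1$ and $g$. Now \eqref{eq:e} follows from \eqref{eq:localglobal}.
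\end{proof}

\begin{lemma}\label{lem:asymmetric}
Suppose that $N_C\cong L^{\oplus(n-1)}$ for a line bundle $L$. If $\chi(L)\leq-2$, or if $n=3$ and $\chi(L)\geq2$, then the test cycle is asymmetric.
\end{lemma}

\begin{proof}
Let $\epsilon_{12}$ and $\epsilon_{21}$ be the minimal values of $e_{12}$ and $e_{21}$. By semicontinuity, each is attained on a dense open subset of $B$. Recall that a general line bundle of given degree on $C$ has $h^0=0$ if $\chi\leq0$, and $h^1=0$ if $\chi\geq0$.

If $\chi(L)\leq-2$, the right-hand inclusions in Lemma \ref{lem:ext} give $h^0(\cE_{12})=h^0(\cE_{21})=0$ for general $J$. Hence,
\[
  \epsilon_{12}=g+1, \qquad \epsilon_{21}=g.
\]
If $n=3$ and $\chi(L)\geq2$, the left-hand inclusions give $h^1(\cE_{12})=h^1(\cE_{21})=0$ for general $J$. Hence,
\begin{equation}\label{eq:positive}
  \epsilon_{12}=g+2\chi(L), \qquad \epsilon_{21}=g+2\chi(L)+1.
\end{equation}
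In both cases $\epsilon_{12}\neq\epsilon_{21}$. By \eqref{eq:wall},
\[
  (uv-1)\bigl(E(M_\gamma^{\theta^+})-E(M_\gamma^{\theta^-})\bigr)
  =\sum_kE\bigl(e_{21}^{-1}(k)\bigr)(uv)^k-\sum_kE\bigl(e_{12}^{-1}(k)\bigr)(uv)^k.
\]
By Lemma \ref{lem:abelian}, the highest powers of $uv$ dividing the two sums are $(uv)^{\epsilon_{21}}$ and $(uv)^{\epsilon_{12}}$. So the sums are different.
\end{proof}

\begin{theorem}\label{thm:higher}
Suppose that $n\geq4$, or that $n=3$ and $K_X$ is not numerically trivial. Then $X$ is not $\chi$-independent at some test cycle.
\end{theorem}

\begin{proof}
Choose a very ample divisor $A$. If $n=3$, we require $K_X\cdot A^2\neq0$. Such an $A$ exists. Otherwise, the quadratic form $D\mapsto K_X\cdot D^2$ would vanish on the ample cone and hence identically. Then $K_X\cdot A^2=K_X^2\cdot A=0$, and the Hodge index theorem would make $K_X$ numerically trivial.

Let $C$ be the intersection of $n-1$ general members of $|aA|$. Then $N_C=L^{\oplus(n-1)}$ with $L=\OO_C(aA)$, and adjunction gives
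\[
  \chi(L)=-\tfrac12a^{n-1}\bigl((n-3)\,aA^n+K_X\cdot A^{n-1}\bigr).
\]
As $a\to\infty$, this tends to $-\infty$ if $n\geq4$, and to $\pm\infty$ if $n=3$. Fix $a$ so that the hypothesis of Lemma \ref{lem:asymmetric} holds, and fix distinct points $p_1,p_2,p_3\in C$.

For $i=1,2,3$ in turn, let $\ell_i$ be the intersection of $n-2$ members of $|A|$ and one member of $|N^iA|$, all general among those through $p_i$. These linear systems have the reduced point $p_i$ as base scheme. So $\ell_i$ is smooth at $p_i$ with a general tangent direction, and it is smooth elsewhere by Bertini's theorem. It is connected because the divisors are ample.

The first divisor meets $C$ and the earlier curves $\ell_j$ in finitely many points. The second divisor avoids all of these points except $p_i$. Thus, the four curves are in the position required in this subsection, and the test cycle is asymmetric by Lemma \ref{lem:asymmetric}. Since $H\cdot\ell_i=(H\cdot A^{n-1})N^i$, Proposition \ref{prop:equidistribution} applies.
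\end{proof}

\begin{example}\label{ex:P3}
Let $X=\PP^3$, and let $C$ and the $\ell_i$ be lines. By Lemma \ref{lem:twist}, the spaces $M_X(\gamma,1)$ and $M_X(\gamma,2)$ are given by the parameters
\[
  \tfrac15(1,1,1,-4) \qquad\text{and}\qquad \tfrac15(2,-3,2,-3)
\]
in the hyperplane $\theta(\gamma)=0$. Move both slightly within their chambers and join them by a segment.

Along this segment $0<\theta_0<\frac12$, so the walls for $C$ and for $\ell_1+\ell_2+\ell_3$ are not met. The walls for sums of one or two of the $\ell_i$ contribute nothing. Indeed, Lemma \ref{lem:wall} applies to them, the supports of the two pieces meet in a finite set, and Serre duality gives $e_{12}=e_{21}$ as in Lemma \ref{lem:symmetry}.

Up to complements, the remaining walls are those for the cycles $C+\ell_i$. Only $\theta_0+\theta_1=0$ is crossed, from the positive to the negative side, at a point of the form \eqref{eq:theta0} with $\xi$ and $\eta$ near $\frac13$. Here $B$ is a point and $\chi(L)=2$. By \eqref{eq:wall} and \eqref{eq:positive},
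\[
  [M_{\PP^3}(\gamma,1)]-[M_{\PP^3}(\gamma,2)]=[\PP^4]-[\PP^3]=\LL^4.
\]
In particular, the topological Euler characteristics differ.
\end{example}

\subsection{Surfaces}

Let $X$ be a smooth projective surface, and let $C\subset X$ be an integral curve, possibly singular, with
\[
  \kappa\coloneqq K_X\cdot C\geq1.
\]
Let $\ell_1,\ell_2,\ell_3$ be general members of very ample linear systems. They are smooth. Any two of the four curves meet transversally at smooth points, and no three have a common point. Denote the intersection numbers by $n_{ij}\geq1$.

\begin{proposition}\label{prop:surface}
This test cycle is asymmetric.
\end{proposition}

\begin{proof}
Let $F_i\in M_i$. These are non-isomorphic simple objects of $\cA(\theta^0)$, so there are no non-zero maps between them. By Riemann--Roch and Serre duality,
\[
  e_{21}=\gamma_1\cdot\gamma_2+\hom(F_1,F_2\otimes\omega_X),
\]
and similarly for $e_{12}$. Let $W_{12}$ be the space of triples $(F_1,F_2,[\varphi])$ with $[\varphi]\in\PP\Hom(F_1,F_2\otimes\omega_X)$, formed over a stratification of $M_1\times M_2$. Define $W_{21}$ symmetrically. Then \eqref{eq:wall} becomes
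\[
  [M_\gamma^{\theta^+}]-[M_\gamma^{\theta^-}]=\LL^{\gamma_1\cdot\gamma_2}\bigl([W_{12}]-[W_{21}]\bigr).
\]
We show that $W_{12}$ and $W_{21}$ have the same dimension but different numbers of components of that dimension.

First, we stratify $M_i$. Call a point of $|\gamma_i|$ a \emph{junction} if it lies on two components. A torsion-free sheaf of rank one on $|\gamma_i|$ is given by its torsion-free restrictions to the components, the set $\Sigma$ of junctions at which it is locally free, and a gluing isomorphism at each point of $\Sigma$. Its \emph{type} consists of $\Sigma$ and the Euler characteristics of the restrictions.

Stability can be tested on the largest subsheaves supported on subcurves, so it depends only on the type. There are finitely many stable types, and for each of them $\Sigma$ connects all components. For a fixed type, $Q(F)$ is an arbitrary torsion-free sheaf of rank one on $C$ with the prescribed Euler characteristic, and
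\[
  S(F)=Q(F)(-\Sigma\cap C).
\]
The automorphisms of $Q(F)$ are scalars, and $|\gamma_i|$ has $i+1$ components. Hence, the sheaves of a fixed stable type with given $Q(F)$, or equivalently with given $S(F)$, form a $(\C^\times)^{|\Sigma|-i}$-torsor over a product of Picard varieties of the curves $\ell_j$. This torsor is irreducible. Its dimension takes its largest value $t_i$ exactly when $\Sigma$ contains all junctions. We call such types \emph{full}.

Next, we describe the maps $\varphi$. For $l\in\Z$, let $Z_l$ be the space of triples $(Q,S,[\psi])$, where $Q$ and $S$ are torsion-free of rank one on $C$ with fixed Euler characteristics satisfying $\chi(S)+\kappa-\chi(Q)=l$, and $[\psi]\in\PP\Hom(Q,S\otimes\omega_X)$. Twisting by line bundles shows that $Z_l$ depends only on $l$. The map $\psi$ is injective with cokernel of length $l$. So $Z_l$ is empty for $l<0$, and $Z_0$ is non-empty.

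Given a point of $Z_l$ and a smooth point $p\in C$ outside the support of the cokernel, we may replace $Q$ by $Q(-p)$. This gives a finite-to-one map to $Z_{l+1}$. Hence,
\begin{equation}\label{eq:dimZ}
  \dim Z_{l+1}>\dim Z_l \qquad (l\geq0).
\end{equation}
Let $z\geq1$ be the number of top-dimensional components of $Z_{\kappa-1}$.

By \eqref{eq:hom}, the part of $W_{12}$ over a pair of stable types maps onto $Z_l$, where $l=\chi(S(F_2))+\kappa-\chi(Q(F_1))$. The fibres are irreducible of constant dimension. This dimension is at most $t_1+t_2$, with equality exactly when both types are full. By \eqref{eq:SQ}, $l\leq\kappa-1$, with equality exactly when $\chi(Q(F_1))=1$ and $\chi(S(F_2))=0$.

Let $q_i$ be the number of full stable types on $\gamma_i$ with $\chi(Q)=1$, and let $s_i$ be the number with $\chi(S)=0$. Set $w\coloneqq\dim Z_{\kappa-1}+t_1+t_2$. By \eqref{eq:dimZ}, both $W_{12}$ and $W_{21}$ have dimension at most $w$, and the coefficient of $(uv)^w$ in $E(W_{12})-E(W_{21})$ is
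\begin{equation}\label{eq:top}
  z\,(q_1s_2-q_2s_1).
\end{equation}

Lastly, we count types. A full type on $\gamma_1$ is determined by $\sigma=\chi(S)$. It has $\chi(Q)=\sigma+n_{01}$ and is stable if and only if $1-n_{01}\leq\sigma\leq0$. So $q_1=s_1=1$.

A full type on $\gamma_2$ is determined by the Euler characteristics $\sigma_0,\sigma_2,\sigma_3$ of the largest subsheaves on the three components. They satisfy
\[
  \sigma_0+\sigma_2+\sigma_3=-n_{02}-n_{03}-n_{23}.
\]
Stability means that $\sigma_i<\theta^0_i<\sigma_i+n_{ij}+n_{ik}$ whenever $\{i,j,k\}=\{0,2,3\}$. By \eqref{eq:theta0}, this reads
\[
  1-n_{02}-n_{03}\leq\sigma_0\leq0, \quad
  1-n_{02}-n_{23}\leq\sigma_2\leq0, \quad
  -n_{03}-n_{23}\leq\sigma_3\leq-1.
\]
For $\sigma_0=0$, the solutions are given by $1-n_{02}-n_{23}\leq\sigma_2\leq-n_{02}$. For $\sigma_0=1-n_{02}-n_{03}$, they are given by $-n_{23}\leq\sigma_2\leq0$. Therefore,
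\[
  s_2=n_{23}, \qquad q_2=n_{23}+1,
\]
and \eqref{eq:top} equals $-z\neq0$.
\end{proof}

\begin{theorem}\label{thm:surfaces}
Let $X$ be a smooth projective surface such that $-K_X$ is not nef. Then $X$ is not $\chi$-independent at some test cycle.
\end{theorem}

\begin{proof}
Choose an integral curve $C$ with $K_X\cdot C>0$, a very ample divisor $A$, and general curves $\ell_i\in|N^iA|$. Apply Propositions \ref{prop:surface} and \ref{prop:equidistribution}.
\end{proof}

\subsection{Proof of the Classification}

\begin{corollary}[= Theorem \ref{thm:A}]\label{cor:classification}
A polarised smooth projective variety $X$ of dimension $n\geq2$ is $\chi$-independent at every primitive cycle if and only if either $n=2$ and $-K_X$ is nef, or $n=3$ and $K_X$ is numerically trivial. In all other cases, $\chi$-independence fails at a test cycle.
\end{corollary}

\begin{proof}
In the two listed cases, apply $E$ to Corollary \ref{cor:surface} and Theorem \ref{thm:local}. In all other cases, Theorem \ref{thm:higher} or Theorem \ref{thm:surfaces} provides a test cycle at which $\chi$-independence fails. Test cycles are primitive.
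\end{proof}

\begin{thebibliography}{DHKSV26}

\bibitem[Bou22]{Bou} P.~Bousseau, \emph{Scattering diagrams, stability conditions, and curve counting on $\PP^2$}, J. Algebraic Geom. \textbf{31} (2022).

\bibitem[Bri12]{Bri} T.~Bridgeland, \emph{An introduction to motivic Hall algebras}, Adv. Math. \textbf{229} (2012).

\bibitem[DHKSV26]{DHKSV} B.~Davison, L.~Hennecart, T.~Kinjo, O.~Schiffmann, and E.~Vasserot, \emph{Hecke operators on symplectic surfaces and $\chi$-independence}, arXiv:2607.01355.

\bibitem[Est01]{Est} E.~Esteves, \emph{Compactifying the relative Jacobian over families of reduced curves}, Trans. Amer. Math. Soc. \textbf{353} (2001).

\bibitem[GWZ20]{GWZ} M.~Groechenig, D.~Wyss, and P.~Ziegler, \emph{Mirror symmetry for moduli spaces of Higgs bundles via $p$-adic integration}, Invent. Math. \textbf{221} (2020).

\bibitem[HL10]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

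\bibitem[HN75]{HN} G.~Harder and M.~S.~Narasimhan, \emph{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. \textbf{212} (1975).

\bibitem[HW08]{HW} G.~H.~Hardy and E.~M.~Wright, \emph{An introduction to the theory of numbers}, 6th ed., Oxford University Press, 2008.

\bibitem[Joy07]{Joy07} D.~Joyce, \emph{Configurations in abelian categories. II. Ringel--Hall algebras}, Adv. Math. \textbf{210} (2007).

\bibitem[Joy08]{Joy08} D.~Joyce, \emph{Configurations in abelian categories. IV. Invariants and changing stability conditions}, Adv. Math. \textbf{217} (2008).

\bibitem[JS12]{JS} D.~Joyce and Y.~Song, \emph{A theory of generalized Donaldson--Thomas invariants}, Mem. Amer. Math. Soc. \textbf{217} (2012).

\bibitem[KK21]{KK} T.~Kinjo and N.~Koseki, \emph{Cohomological $\chi$-independence for Higgs bundles and Gopakumar--Vafa invariants}, arXiv:2112.10053.

\bibitem[LMP24]{LMP} W.~Lim, M.~Moreira, and W.~Pi, \emph{Cohomological $\chi$-dependence of moduli of one-dimensional sheaves on $\PP^2$}, Forum Math. Sigma \textbf{12} (2024).

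\bibitem[Mai10]{Mai} M.~Maican, \emph{A duality result for moduli spaces of semistable sheaves supported on projective curves}, Rend. Semin. Mat. Univ. Padova \textbf{123} (2010).

\bibitem[Mel20]{Mel} A.~Mellit, \emph{Poincar\'e polynomials of moduli spaces of Higgs bundles and character varieties (no punctures)}, Invent. Math. \textbf{221} (2020).

\bibitem[MRV17]{MRV} M.~Melo, A.~Rapagnetta, and F.~Viviani, \emph{Fine compactified Jacobians of reduced curves}, Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem[MS23]{MS} D.~Maulik and J.~Shen, \emph{Cohomological $\chi$-independence for moduli of one-dimensional sheaves and moduli of Higgs bundles}, Geom. Topol. \textbf{27} (2023).

\bibitem[MSV21]{MSV} L.~Migliorini, V.~Shende, and F.~Viviani, \emph{A support theorem for Hilbert schemes of planar curves, II}, Compos. Math. \textbf{157} (2021).

\bibitem[MT18]{MT} D.~Maulik and Y.~Toda, \emph{Gopakumar--Vafa invariants via vanishing cycles}, Invent. Math. \textbf{213} (2018).

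\bibitem[Pav26]{Pav} A.~Pavlakovi\'c, \emph{$\chi$-independence for BPS invariants of warped local curves}, arXiv preprint, October 2026.

\bibitem[Tod23]{Toda} Y.~Toda, \emph{Gopakumar--Vafa invariants and wall-crossing}, J. Differential Geom. \textbf{123} (2023).

\bibitem[Yua23]{Yuan} Y.~Yuan, \emph{Sheaves on non-reduced curves in a projective surface}, Sci. China Math. \textbf{66} (2023).

\end{thebibliography}

\end{document}
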